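\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\dT}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
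\title[Quasicrystals and the inverse-square threshold]
{Pair interactions, Fibonacci quasicrystals at positive temperature and the inverse-square threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a pair interaction on $\Z$, decaying as $n^{-2+o(1)}$, whose unique ground state is the Fibonacci quasicrystal, or any other Sturmian system with Diophantine angle. This ground state is unchanged by small perturbations of finite range. At every low temperature, all invariant Gibbs states retain its long-range order and no pure phase is periodic. We then prove that the exponent $2$ is optimal: a pair interaction of size $O(n^{-2})$, with any signs and on any finite alphabet, has at every temperature only finitely many pure phases, and they are all periodic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background}
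This paper determines how fast two-body forces on a one-dimensional lattice can decay while still holding a quasicrystal together at positive temperature.

Our starting point is the work of Bruin and Leplaideur \cite{BL}. Motivated by the problem of quasicrystals at positive temperature, they studied potentials of size $1/n$ at distance $2^{-n}$ from the Fibonacci subshift, and the associated \emph{freezing phase transition}: below some positive temperature, the equilibrium state is carried by the subshift. Chazottes, Kucherenko and Quas \cite{CKQ}, who also point out gaps in the original proofs, have since obtained freezing on arbitrary subshifts; see also \cite{BCHL} for the Thue--Morse case. We use none of these results.

Freezing cannot occur for an absolutely summable interaction, because its Gibbs states have full support (see \cite[Theorem B$'$]{CKQ}). For the interactions of statistical mechanics the question is therefore whether aperiodic order survives a positive density of thermal defects. There are three groups of earlier results.

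$\bullet$ At zero temperature, Sturmian systems are ground states of convex repulsive interactions \cite{Hubbard}, and of interactions that penalize forbidden distances \cite{EKM}. The latter can be destabilized by an arbitrarily small chemical potential when they decay like $n^{-\alpha}$ with $\alpha>3$ \cite{GM}. G{\l}odkowski and Mi\k{e}kisz \cite{GM} ask for a one-dimensional model whose unique ground state is aperiodic and stable under perturbations of finite range; see also \cite[Open Problem 2]{Miekisz}.

$\bullet$ At positive temperature, aperiodic Gibbs states have been constructed in dimension three with exponentially decaying interactions \cite{EMZ}, and in dimension four with interactions of finite range \cite{MT}. In dimension one they were obtained by van Enter and Mi\k{e}kisz \cite{EM} and, for pair interactions, by van Enter and Zegarli\'nski \cite{EZ}. These last two are existence results based on Israel's convexity method \cite{Israel}, which provides neither a formula for the interaction nor a rate of decay. Van Enter, Koivusalo and Mi\k{e}kisz \cite[Section 6]{EKM} ask whether an explicit long-range interaction can make Sturmian order persist at low temperature.

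$\bullet$ For pair interactions $J(n)$ with $\sum n|J(n)|<\infty$ there is a unique Gibbs state \cite{Ruelle,BLP}. The ferromagnets with decay $n^{-\alpha}$, $1<\alpha\le2$, have a phase transition \cite{Dyson,FS}, which for $\alpha=2$ is discontinuous \cite{Thouless,ACCN}. For monotone couplings all Gibbs states are shift invariant, see \cite{FVV} and \cite[Chapter 9]{Georgii}. We know of no description of the Gibbs states of a general interaction of size $O(n^{-2})$ at low temperature.

We answer the questions in the first two items with a single interaction, and we show that its decay exponent cannot be improved.

\subsection{Results}
Let $\CA$ be a finite alphabet, $\Sigma=\CA^{\Z}$ and $\s$ the left shift. An \emph{interaction} is a shift-invariant family $\Phi=(\Phi_X)$ indexed by the finite subsets of $\Z$, where $\Phi_X(x)$ depends only on $(x_i)_{i\in X}$ and $\sum_{X\ni0}\|\Phi_X\|_\infty<\infty$. The energy of an invariant probability measure $\mu$ is
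$$E_\Phi(\mu)=\sum_{\min X=0}\int\Phi_X\,d\mu ,$$
and a \emph{ground state} is a minimizer of $E_\Phi$. Gibbs states are meant in the sense of Dobrushin, Lanford and Ruelle, and need not be invariant. The extremal ones are called \emph{pure phases}. A measure is \emph{periodic} if it is $\s^p$-invariant for some $p\ge1$.

Let $\CB$ be the class of \emph{inverse-square interactions}. These are the sums of a pair interaction $J_{j-i}(x_i,x_j)$, $i<j$, and a many-body interaction $\Psi$, such that
\begin{equation}\label{eq:B}
\sup_{n\ge1}n^2\|J_n\|_\infty+\sum_{\min X=0}(1+\max X)\|\Psi_X\|_\infty<\infty .
\end{equation}
The norm on $\CB$ is the infimum of \eqref{eq:B} over all such decompositions.

When $\CA=\{0,1\}$, an even summable function $J:\Z\to\R$ defines the \emph{lattice gas} with formal Hamiltonian $\sum_{i,j}J(j-i)x_ix_j$, in which $J(0)$ is a chemical potential. Its energy is
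$$E_J(\mu)=\sum_{n\in\Z}J(n)c_\mu(n),\qquad\text{where } c_\mu(n)=\int x_0x_n\,d\mu .$$

Write $\T=\R/\Z$ and $\e(t)=e^{2\pi\ii t}$, and let $\dT t$ be the distance from $t$ to $\Z$. For an irrational $\theta\in(0,\frac12)$ and $t\in\T$ define
$$x^t_i=\one_W(t+i\theta),\qquad W=(-\theta/2,\theta/2]\subset\T .$$
The closure $\K$ of $\{x^t:t\in\T\}$ is the \emph{Sturmian subshift} of angle $\theta$. Its unique invariant measure $\mu_\K$ is the image of Lebesgue measure. For $\theta=(3-\sqrt5)/2$, it is the two-sided subshift of the Fibonacci substitution $0\to01$, $1\to0$. We call $\theta$ \emph{Diophantine} if there are $c>0$ and $\tau\ge1$ with $\dT{n\theta}\ge cn^{-\tau}$ for all $n\ge1$. This holds for almost every $\theta$ and for all algebraic irrationals.

The first theorem provides the interaction and describes it at zero temperature.

\begin{theorem}\label{theo-ground}
Let $\theta\in(0,\frac12)$ be Diophantine. There is an explicit lattice gas $J$ with
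\begin{equation}\label{eq:decay}
|J(n)|\le n^{-2}\exp\big(C\sqrt{\log n}\,\log\log n\big)\qquad(n\ge3)
\end{equation}
whose unique ground state is $\mu_\K$. Moreover, for every $R$ there is $\delta_R>0$ such that $\mu_\K$ is the unique ground state of $J+\Psi$ whenever $\Psi$ has range less than $R$ and $\|\Psi\|<\delta_R$.
\end{theorem}

The second theorem says that the order survives thermal fluctuations, and that its frequency stays exactly equal to $\theta$.

\begin{theorem}\label{theo-gibbs}
Let $\theta$ and $J$ be as in Theorem~\ref{theo-ground}. For every $\eps>0$ there is $\delta>0$ such that, for all $\beta>1/\delta$ and all $\Psi\in\CB$ with $\|\Psi\|<\delta$, the interaction $\beta(J+\Psi)$ has the following properties.
\begin{enumerate}
\item For every invariant Gibbs state $\mu$ there is a tail-measurable map $\phi:\Sigma\to\T$ such that, for $\mu$-almost every $x$, we have $\phi(\s x)=\phi(x)+\theta$, and $x$ differs from the Sturmian sequence $x^{\phi(x)}$ on a set of sites of density less than $\eps$.
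\item There are uncountably many pure phases, and none of them is periodic.
\end{enumerate}
\end{theorem}

The third theorem shows that nothing of the kind happens if the factor $n^{o(1)}$ in \eqref{eq:decay} is replaced by a constant, however large.

\begin{theorem}\label{theo-periodic}
Let $\CA$ be any finite alphabet, $\Phi\in\CB$ and $\beta>0$. Then $\beta\Phi$ has only finitely many pure phases. Consequently there is $p\ge1$ such that every Gibbs state of $\beta\Phi$ is $\s^p$-invariant.
\end{theorem}

Thus, for $\alpha>1$, \emph{a pair interaction of size $O(n^{-\alpha})$ on $\Z$ can have an aperiodic Gibbs state if and only if $\alpha<2$.} Note that the potential of an inverse-square pair interaction has $n$-th variation $O(1/n)$, like the basic potential of \cite{BL}. At that regularity, a quasicrystal at positive temperature requires many-body forces.

We do not treat decay rates strictly between $n^{-2}$ and \eqref{eq:decay}, nor Liouville angles at positive temperature. We also do not claim that the invariant Gibbs state in Theorem~\ref{theo-gibbs} is unique.

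\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects facts on Gibbs states, on $\K$ and on a family of exponential kernels. In Section~\ref{sec:ground} we build $J$ from non-negative terms that vanish on $\K$, and prove Theorem~\ref{theo-ground} by a winding number estimate. In Section~\ref{sec:gibbs} we bound the loss of order from one scale to the next and deduce Theorem~\ref{theo-gibbs}. The main tool there is a random M\"obius transformation that aligns local phases. Section~\ref{sec:periodic}, which is independent of Sections~\ref{sec:ground} and~\ref{sec:gibbs}, proves Theorem~\ref{theo-periodic} by a second moment argument and Fourier analysis.

\section{Some properties of Gibbs states, of $\K$ and of the kernels}\label{sec:prelim}
\subsection{Gibbs states}
We use the following standard facts, see \cite[Chapters 4, 5, 7, 14, 15]{Georgii}. Here $h_\mu$ is the Kolmogorov entropy.
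\begin{itemize}
\item[(G1)] The invariant Gibbs states of $\beta\Phi$ are the maximizers of $h_\mu-\beta E_\Phi(\mu)$. Almost every ergodic component of such a state is a Gibbs state.
\item[(G2)] The Gibbs states form a non-empty compact convex set, and each is an integral of pure phases. A Gibbs state is pure if and only if it is tail trivial. Distinct pure phases are mutually singular. A $\s^p$-invariant pure phase is mixing for $\s^p$.
\item[(G3)] The product of two pure phases of $\Phi$ is a pure phase of the \emph{doubled} interaction $\Phi_X(x)+\Phi_X(x')$ on the alphabet $\CA^2$.
\end{itemize}
If $x$ and $x'$ differ at finitely many sites, put $H(x')-H(x)=\sum_X(\Phi_X(x')-\Phi_X(x))$. Let $F:\Sigma\to\Sigma$ act as a fixed bijection of $\CA^I$ on a finite set $I$ and as the identity elsewhere. By the DLR equations, every Gibbs state $\nu$ of $\Phi$ satisfies
\begin{equation}\label{eq:DLR}
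\int f(Fx)\,d\nu(x)=\int f(x)\,e^{H(x)-H(F^{-1}x)}\,d\nu(x)
\end{equation}
for all bounded measurable $f$.

\subsection{The subshift $\K$}
The overlap of two translates of $W$ gives
\begin{equation}\label{eq:cK}
c_{\mu_\K}(n)=\max(\theta-\dT{n\theta},0).
\end{equation}
This vanishes on the set of \emph{forbidden distances} $\CF=\{n\in\Z:\dT{n\theta}>\theta\}$. Recall also that $\K$ is minimal and has exactly $n+1$ words of length $n$ \cite[Chapter 2]{Lothaire}.

Define the \emph{height} of $x\in\{0,1\}^\Z$ by $\varphi_0=0$ and $\varphi_{j+1}-\varphi_j=x_j-\theta$, so that $\varphi_j\equiv-j\theta\pmod1$. Call the word $x_i\dots x_{i+R-1}$ \emph{balanced} if, for every $n$, each of its subwords of length $n$ contains $\lfloor n\theta\rfloor$ or $\lceil n\theta\rceil$ ones. Equivalently, $|\varphi_j-\varphi_{j'}|<1$ for $i\le j,j'\le i+R$.

\begin{lemma}\label{lem-balanced}
A word is balanced if and only if it appears in $\K$. If $x_i\dots x_{i+R-1}$ is balanced and $m_i=\min_{i\le j\le i+R}\varphi_j$, then for $i\le j<i+R$,
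\begin{equation}\label{eq:localcoding}
x_j=1\iff -j\theta\in m_i+[0,\theta)\pmod 1 .
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, the height of $x^t$ is the fractional part $\{\theta/2-t-j\theta\}$. So the words of $\K$ are balanced. Conversely, the heights along a balanced word lie in $[m_i,m_i+1)$. Looking at $\varphi_{j+1}$, we see that $x_j=1$ forces $\varphi_j<m_i+\theta$, while $x_j=0$ forces $\varphi_j\ge m_i+\theta$. This proves \eqref{eq:localcoding}, and the word appears in $x^t$ for $t=m_i+\theta/2$.
\end{proof}

\subsection{The kernels}
For $k\ge1$ set
$$L_k=2^{k^2},\qquad w_k=(k!)^4,\qquad \lambda_k=w_k/L_k .$$
Let $r_k\in(0,1)$ solve $r_k/(1-r_k)^2=L_k^2$, and define probability kernels on $\Z$ by
$$T_k(n)=\frac{1-r_k}{1+r_k}\,r_k^{|n|}.$$
We use the same letter for a kernel and for convolution with it. With $(\Delta y)_i=y_{i+1}-2y_i+y_{i-1}$, direct computation gives
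\begin{equation}\label{eq:T}
T_k=(1-L_k^2\Delta)^{-1},\qquad \sum_nn^2T_k(n)=2L_k^2,\qquad T_k(n)\le\frac{e^{-|n|/(2L_k)}}{2L_k},
\end{equation}
as well as $1-r_k\le1/L_k$ and
\begin{equation}\label{eq:TT}
(T_k*T_k)(n)=T_k(0)\Big(|n|+\frac{1+r_k^2}{1-r_k^2}\Big)T_k(n)\le\Big(1+\frac{|n|}{L_k}\Big)T_k(n).
\end{equation}
The function
$$G(n)=\sum_{k\ge1}\lambda_kT_k(n)$$
is even, summable and decreasing in $|n|$. If $L_{k-1}\le n<L_k$, then by \eqref{eq:T},
$$G(n)\le C\sum_{l<k}w_ln^{-2}+\sum_{l\ge k}w_lL_l^{-2}\le C'w_kn^{-2}.$$
Since $k\le1+\sqrt{\log_2n}$, the function $G$ satisfies the bound \eqref{eq:decay}.

\section{Proof of Theorem~\ref{theo-ground}}\label{sec:ground}
In this section and the next, constants $C$ depend only on $\theta$. We write $c(n)$ for $c_\mu(n)$.

\subsection{Construction of the interaction}
We define $J$ through its energy, as a sum of non-negative functionals that vanish at $\mu_\K$. The first one combines the forbidden distances of \cite{EKM} with a convex repulsion in the spirit of \cite{Hubbard}. With $N_n=x_0+\dots+x_{n-1}$, let
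$$\CE_0(\mu)=\sum_{n\in\CF,\ n\ge1}\frac{c(n)}{n^2}+\sum_{n\ge1}2^{-n}\int(N_n-\lfloor n\theta\rfloor)(N_n-\lceil n\theta\rceil)\,d\mu .$$

For the other functionals, put
$$b=\frac{\sin2\pi\theta}{2\pi\theta},\qquad f(t)=b-\cos2\pi t,\qquad P(t)=-\int_0^tf\quad(0\le t\le\theta).$$
The function $f$ increases on $[0,\frac12]$ and has zero integral on $[0,\theta]$. Hence $f>0$ on $[\theta,1-\theta]$, $0\le P\le1$ and $P(0)=P(\theta)=0$.

Among the integers $q$ with $0<|q|\le L_k^{1/(2+2\tau)}$, let $q_k$ minimize the fractional part $\{q\theta\}$, and set $\eta_k=\{q_k\theta\}$. Dirichlet's theorem and the Diophantine condition give
\begin{equation}\label{eq:qk}
\eta_k\le L_k^{-1/(2+2\tau)},\qquad q_k^2/\eta_k\le CL_k^{3/4}.
\end{equation}
Let $P_k(n)=T_k(n)P(\{n\theta\})/\eta_k$ if $\{n\theta\}\le\theta-\eta_k$, and $P_k(n)=0$ otherwise. For $k\ge1$ define
$$\CE_k(\mu)=2\sum_{n\in\Z}P_k(n)\big[c(0)-c(n)-c(q_k)+c(n+q_k)\big]+\sum_{n\in\CF}T_k(n)f(n\theta)c(n).$$
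The bracket is the integral of $(x_n-x_0)(x_n-x_{n+q_k})\ge0$. By \eqref{eq:cK}, it vanishes for $\mu_\K$ when $\{n\theta\}+\eta_k\le\theta$. So $\CE_k\ge0$ and $\CE_k(\mu_\K)=0$ for all $k\ge0$.

Collecting the coefficients of $c(n)=c(-n)$, we define the even function $J$ by
\begin{equation}\label{eq:defJ}
E_J(\mu)=\CE_0(\mu)+\sum_{k\ge1}\lambda_k\CE_k(\mu)+\text{constant}.
\end{equation}

\begin{lemma}\label{lem-J}
The function $J$ is well defined and satisfies \eqref{eq:decay}. Moreover,
$$J(n)=G(n)\,(b-\cos2\pi n\theta)+J'(n),$$
where the lattice gas $J'$ belongs to $\CB$.
\end{lemma}

\begin{proof}
The coefficients coming from $\CE_0$ are $O(n^{-2})$. For $k\ge1$, since $c$, $f$ and $T_k$ are even,
\begin{align*}
\CE_k(\mu)={}&\sum_nT_k(n)f(n\theta)c(n)+2\sum_nR_k(n)c(n)\\
&+2\big(c(0)-c(q_k)\big)\sum_nP_k(n)+T_k(0)f(0)c(0),
\end{align*}
where
$$R_k(n)=P_k(n-q_k)-P_k(n)-T_k(n)f(n\theta)\one_{[0,\theta]}(\{n\theta\}).$$
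We have $\sum_nP_k(n)\le1/\eta_k$, and $\sum_k\lambda_kq_k^2/\eta_k<\infty$ by \eqref{eq:qk}. So the second line contributes a finite chemical potential and coefficients of size $O(n^{-2})$.

To estimate $R_k$ we may assume that $k$ is large. We have $|T_k(n-q_k)-T_k(n)|\le C|q_k|T_k(n)/L_k$. So replacing $T_k(n-q_k)$ by $T_k(n)$ in $P_k(n-q_k)$ costs at most $CL_k^{-1/4}T_k(n)$. After this replacement, $R_k(n)/T_k(n)$ depends only on $t=\{n\theta\}$. It is $O(\eta_k)$ for $t\in[\eta_k,\theta-\eta_k]$, because $P'=-f$. It is zero for $t\in(\theta,1)$. It is $O(1)$ on the two remaining intervals of length $\eta_k$, because $P(0)=P(\theta)=0$. In particular $\sum_k\lambda_k|R_k(n)|\le CG(n)$, which gives \eqref{eq:decay}.

Two integers $n$ for which $\{n\theta\}$ lies in the same interval of length $\eta_k$ are at least $\eta_k^{-1/\tau}/C$ apart. Also $(1+|n|)T_k(n)\le Ce^{-|n|/(4L_k)}$. Therefore
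$$\sum_n(1+|n|)|R_k(n)|\le CL_k\big(L_k^{-1/4}+\eta_k^{1/\tau}\big).$$
By \eqref{eq:qk} this is summable against $\lambda_k=w_k/L_k$. So $\sum_k\lambda_kR_k$ has a finite first moment, and $J'\in\CB$.
\end{proof}

\subsection{Control of the frequencies by the energy}
Let $B_R$ be the set of $x$ for which $x_0\dots x_{R-1}$ is not balanced. The second sum in $\CE_0$ gives
\begin{equation}\label{eq:BR}
\mu(B_R)\le C_R\,\CE_0(\mu).
\end{equation}
This does not control the density of ones linearly, because a locally Sturmian sequence can change its density by letting its phase wind slowly around $\T$. The next lemma shows that each turn has a definite cost. It is a discrete, stationary analogue of the degree estimate of Bourgain, Brezis and Nguyen \cite{BBN}.

\begin{lemma}\label{lem-density}
Every invariant measure $\mu$ satisfies $|c(0)-\theta|\le C\,\CE_0(\mu)$.
\end{lemma}

\begin{proof}
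Let $\eta=\min(\theta,\frac18)$. For $t\ne0$ in $\T$, the set of $(a,a')\in(0,\theta)^2$ with $\dT{t+a'-a}>\theta$ is open and non-empty. By compactness, for $\dT t\ge\eta$ it contains an open square whose side $\eta'$ does not depend on $t$. Fix $R$ such that $\{j\theta:0\le j<R\}$ meets every open arc of length $\eta'$. For every $x$ put $m_i=\min_{i\le j\le i+R}\varphi_j$. The increments of $m$ are stationary under $\mu$. Let
$$p(n)=\mu\big(\dT{m_n-m_0}\ge\eta\big).$$
Suppose that $\dT{m_n-m_0}\ge\eta$ and that the words of length $R$ at $0$ and at $n$ are balanced. By \eqref{eq:localcoding} and the choice of $R$, there are $j\in[0,R)$ and $j'\in[n,n+R)$ with $x_j=x_{j'}=1$ and $j'-j\in\CF$. Hence
$$p(n)\le2\mu(B_R)+R\sum_{|d|<R}\one_\CF(n+d)\,c(n+d),$$
and with \eqref{eq:BR} we get
\begin{equation}\label{eq:sump}
\sum_{n\ge1}n^{-2}p(n)\le C\,\CE_0(\mu).
\end{equation}

Let $\Theta(t)$ be the representative of $t$ modulo $1$ in $[-\frac12,\frac12)$, and let $s(n)=\int\Theta(m_n-m_0)\,d\mu$. The map $\Theta$ is additive on any three numbers that are within $\eta$ of $\Z$. So for $a\in\{0,1\}$,
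$$|s(2n+a)-2s(n)-a\,s(1)|\le4p(n)+2p(1).$$
Let $s_l$ and $p_l$ be the averages of $s$ and $p$ over $2^l\le n<2^{l+1}$, and put $A_l=2^{-l}(s_l+s(1)/2)$. Averaging the last inequality gives $|A_{l+1}-A_l|\le2^{-l}(2p_l+p(1))$. Since $A_0=\frac32s(1)$ and $A_l\to0$, we deduce from \eqref{eq:sump} that $|s(1)|\le C\,\CE_0(\mu)$.

Finally, $m_1=\varphi_1+m_0\circ\s$, so $\int(m_1-m_0)\,d\mu=c(0)-\theta$. As $m_1-m_0\in[-\theta,1-\theta]$, this integral differs from $s(1)$ by at most $p(1)$.
\end{proof}

\begin{proposition}\label{prop-freq}
For every $R\ge2$ there is $C_R$ such that every invariant $\mu$ satisfies
$$\sum_{|w|=R}\big|\mu[w]-\mu_\K[w]\big|\le C_R\,\CE_0(\mu).$$
\end{proposition}

\begin{proof}
Let $V$ be the space of real vectors $(y_w)_{|w|=R}$ such that $y_{0u}+y_{1u}=y_{u0}+y_{u1}$ for all words $u$ of length $R-1$. Put $\ell(y)=(\sum_wy_w,\sum_{w_0=1}y_w)\in\R^2$. Let $V_0\subset V$ consist of the vectors supported on words of $\K$.

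The space $V_0$ is the cycle space of a Rauzy graph of $\K$, which is connected and has $R$ vertices and $R+1$ edges. So $V_0$ has dimension $2$ and is spanned by integer vectors. Its image $\ell(V_0)$ is spanned by integer vectors and contains $(1,\theta)$. Hence $\ell(V_0)=\R^2$, and $\ell$ is injective on $V_0$.

It follows that $|\ell(y)|+\sum_{w\text{ not balanced}}|y_w|$ is a norm on $V$. For $y_w=\mu[w]-\mu_\K[w]$, this norm equals $|c(0)-\theta|+\mu(B_R)$. We conclude by equivalence of norms, Lemma~\ref{lem-density} and \eqref{eq:BR}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo-ground}}
By \eqref{eq:defJ}, $E_J(\mu)-E_J(\mu_\K)\ge\CE_0(\mu)$. By Proposition~\ref{prop-freq}, $\CE_0(\mu)>0$ unless $\mu=\mu_\K$. If $\Psi$ has range less than $R$, the same proposition gives
$$|E_\Psi(\mu)-E_\Psi(\mu_\K)|\le2C_R\|\Psi\|\,\CE_0(\mu).$$
So we can take $\delta_R=1/(2C_R)$. The decay was proved in Lemma~\ref{lem-J}. \qed

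\begin{remark}
Proposition~\ref{prop-freq} holds for every irrational $\theta\in(0,\frac12)$, and its proof uses the second sum in $\CE_0$ only through \eqref{eq:BR}. Consider the model of \cite{EKM,GM}, which gives energy $n^{-\alpha}$ to two ones at a distance $n$ that never occurs in $\K$, and positive energy to a run of zeros too long for $\K$. These patterns define $\K$ by \cite[Theorem 4.1]{EKM}, so \eqref{eq:BR} holds for that energy by compactness. Hence, for $1<\alpha\le2$, the ground state $\mu_\K$ of that model is also stable under perturbations of finite range. This answers \cite[Open Problem 2]{Miekisz}.
\end{remark}

\section{Proof of Theorem~\ref{theo-gibbs}}\label{sec:gibbs}
\subsection{The order parameter from one scale to the next}
\subsubsection{Strategy}
We measure the order of an invariant measure $\mu$ at scale $L_k$ by
$$M_k(\mu)=\int\Big|\sum_nT_k(n)\,x_n\,\e(-n\theta)\Big|\,d\mu .$$
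As in Dyson's treatment of the ferromagnet \cite{Dyson}, we show that the losses from one scale to the next are summable. Correlation inequalities are not available here, and we use only the variational principle.

\begin{proposition}\label{prop-scale}
Let $\beta\ge1$ and $\Psi\in\CB$ with $\|\Psi\|\le1$. Every invariant Gibbs state $\mu$ of $\beta(J+\Psi)$ satisfies $M_k(\mu)-M_{k+1}(\mu)\le Ck^{-2}$ for all $k\ge1$.
\end{proposition}

Translating a block of $x$ by $d$ sites multiplies its Fourier coefficient at $\theta$ by $\e(-d\theta)$. So we can compare $\mu$ with a measure in which the local phases at scale $L_k$ have been aligned. This lowers the energy of the levels $l\ge k$ of $G$, but it may raise that of the much stronger levels $l<k$. We make the correction of the phase random, with mean zero, so that the lower levels feel it only at second order.

We fix the notation for the proof. Let $x$ have law $\mu$, let $\xi$ be independent of $x$ and uniform on the unit circle, and set
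$$z_i=\xi\,x_i\,\e(-i\theta).$$
The sequence $(x_i,z_i)$ is stationary. For bounded, jointly stationary complex sequences, put $\langle y,y'\rangle=\re\E(\overline{y_0}\,y'_0)$ and
$$Q_l(y)=\langle y,T_ly\rangle .$$
Convolutions with even real kernels are self-adjoint, and $Q_l$ is a non-negative quadratic form by \eqref{eq:T}. By Lemma~\ref{lem-J},
\begin{equation}\label{eq:energy}
E_{J+\Psi}(\mu)=-\sum_{l\ge1}\lambda_lQ_l(z)+b\sum_nG(n)c(n)+E_{J'+\Psi}(\mu).
\end{equation}
Since $0\le M_k\le1$, we may assume that $k$ is large, depending only on $\theta$. Put $L=L_k$ and
$$\rho=\frac{8\,w_{k-1}L_{k-1}}{w_kL_k}=16\,k^{-4}4^{-k}.$$
Then $\rho\le1$, and
\begin{equation}\label{eq:rho}
\lambda_k\rho\le32\,k^{-8}\lambda_{k+1},\qquad\lambda_{l+1}\le\lambda_l/2\quad\text{for }l\ge k.
\end{equation}

\subsubsection{Proof of Proposition~\ref{prop-scale}, Step 1: a random correction of the phase}
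Define
$$a=T_kz,\qquad u_i=\sqrt{|a_i|^2+\rho},\qquad v_i=\overline{a_i}/u_i ,$$
and
$$D_i=|a_{i+1}-a_i|^2-(u_{i+1}-u_i)^2=2\big(u_iu_{i+1}-\re(\overline{a_i}a_{i+1})-\rho\big)\ge0 .$$
Let $\DD=L^2\,\E D_0$. Take $\zeta$ uniform on the unit circle and independent of $(x,\xi)$, and write $\E_\zeta$ for the average over $\zeta$ alone. Set
$$\chi_i=2\arg(1+v_i\overline\zeta)\in(-\pi,\pi),\qquad g_i=\zeta e^{\ii\chi_i}=\frac{\zeta+v_i}{1+\overline{v_i}\zeta}.$$

\begin{lemma}\label{lem-mobius}
Given $(x,\xi)$, the law of each $\chi_i$ is symmetric about $0$, and $\E_\zeta g_i=v_i$. Moreover,
$$\E_\zeta(\chi_{i+1}-\chi_i)^2\le\frac{2D_i}\rho,\qquad|\chi_{i+1}-\chi_i|\le\frac6{\rho L}.$$
\end{lemma}

\begin{proof}
The law of $v_i\overline\zeta$ is invariant under conjugation, which gives the symmetry. The identity $\E_\zeta g_i=v_i$ is the mean value property of holomorphic functions.

If $v$ moves along a smooth path in the unit disc, then $\chi=2\arg(1+v\overline\zeta)$ has derivative $\dot\chi=2\im\big(\dot v\overline\zeta/(1+v\overline\zeta)\big)$. Expanding in powers of $\overline\zeta$ gives $\E_\zeta\dot\chi^2=2|\dot v|^2/(1-|v|^2)$. This is at most twice the squared speed for the hyperbolic metric in the Klein model,
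$$\frac{|dv|^2}{1-|v|^2}+\frac{(\re\overline v\,dv)^2}{(1-|v|^2)^2}.$$
The hyperbolic distance $d$ from $v_i$ to $v_{i+1}$ satisfies
$$\cosh d=\frac{1-\re(\overline{v_i}v_{i+1})}{\sqrt{(1-|v_i|^2)(1-|v_{i+1}|^2)}}=1+\frac{D_i}{2\rho}.$$
Integrating along the geodesic, $\E_\zeta(\chi_{i+1}-\chi_i)^2\le2d^2\le4(\cosh d-1)=2D_i/\rho$.

For the last bound, move $a$ along the segment from $a_i$ to $a_{i+1}$, on which $|a|\le1$. Then $|\dot v|\le|\dot a|/u$ and $1-|v|^2=\rho/u^2$. So $|\dot\chi|\le4|\dot v|/(1-|v|^2)\le6|\dot a|/\rho$. Finally, $|a_{i+1}-a_i|\le2T_k(0)\le1/L$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop-scale}, Step 2: the gain at levels $l\ge k$}
The misalignment of $a$ is measured by
$$\omega(n)=\E\big(|a_0||a_n|-\re(\overline{a_0}a_n)\big)\in[0,2],\qquad V_l=\sum_nT_l(n)\,\omega(n).$$
The next computation is a discrete form of Kato's inequality \cite{Kato}.

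\begin{lemma}\label{lem-upper}
We have $Q_k(gz)-Q_k(z)\ge\DD-\rho$. For $l>k$, we have $Q_l(gz)-Q_l(z)\ge\frac12V_l-3\sqrt\rho$.
\end{lemma}

\begin{proof}
Let $l\ge k$ and $y=\re(vz)$. Since $\E_\zeta g=v$ and $Q_l$ is a non-negative form with a real kernel, $Q_l(gz)\ge Q_l(vz)\ge Q_l(y)$.

Put $B=1-L^2\Delta$, so that $z=Ba$. By the definition of $D_i$,
$$\re\big(\overline{a_i}(\Delta a)_i\big)-u_i(\Delta u)_i=-\tfrac12(D_{i-1}+D_i).$$
Hence
$$y=Bu+\frac{D'-\rho}u,\qquad\text{where }D'_i=\tfrac12L^2(D_{i-1}+D_i)\ge0\text{ and }\E D'_0=\DD .$$
With $\delta=L^2/L_l^2$, formula \eqref{eq:T} shows that
\begin{equation}\label{eq:S}
S_l:=T_lB=\delta+(1-\delta)T_l
\end{equation}
is a probability kernel. By non-negativity of $Q_l$,
\begin{equation}\label{eq:Qy}
Q_l(y)\ge Q_l(Bu)+2\Big\langle\frac{D'-\rho}u,S_lu\Big\rangle .
\end{equation}
Next, $BT_lB=\delta B+\delta(1-\delta)+(1-\delta)^2T_l$. We have $\langle u,Bu\rangle-\langle a,Ba\rangle=\rho-\DD$ and $u\ge|a|$. Therefore
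$$Q_l(Bu)-Q_l(z)\ge\delta(\rho-\DD)+(1-\delta)^2V_l .$$

If $l=k$, then $\delta=1$ and the last term of \eqref{eq:Qy} equals $2(\DD-\rho)$. This gives the first claim. If $l>k$, then $\delta u\le S_lu\le\sqrt2$ and $u\ge\sqrt\rho$, so that term is at least $2\delta\DD-3\sqrt\rho$. As $(1-\delta)^2\ge\frac12$, the second claim follows.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop-scale}, Step 3: discretization and the levels $l<k$}
For $0<h<1$, Dirichlet's theorem gives $1\le n\le1/h$ with $ch^\tau\le\dT{n\theta}\le h$. Taking multiples of this $n$, we see that the points $d\theta$ with $|d|\le Ch^{-1-\tau}$ are $h$-dense in $\T$. Hence there are an integer $1\le q\le C\rho^{-2-2\tau}$ and measurable maps $d:(-\pi,\pi)\to\Z\cap[-q,q]$ and $\Lambda:(-\pi,\pi)\to\R$ such that
$$|\Lambda(t)-t|\le\rho^2,\qquad e^{\ii\Lambda(t)}=\e(-d(t)\theta).$$
We choose both maps to be odd.

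Let $m=\lfloor\rho^3L\rfloor$, which exceeds $2q$ for large $k$. Cut $\Z$ into consecutive \emph{blocks} of length $m$, with a uniform random offset independent of $(x,\xi,\zeta)$. For $i$ in the block with left end $s$, define
$$d_i=d(\chi_s),\qquad\wt\chi_i=\Lambda(\chi_s),\qquad\wt g_i=\zeta e^{\ii\wt\chi_i}=\zeta\,\e(-d_i\theta).$$
All these sequences are jointly stationary. By Lemma~\ref{lem-mobius} and the oddness of $\Lambda$,
\begin{equation}\label{eq:tilde}
\E_\zeta\wt\chi_i=0,\qquad|\wt\chi_i-\chi_i|\le7\rho^2 .
\end{equation}

\begin{lemma}\label{lem-gain}
We have $\displaystyle\sum_{l\ge1}\lambda_l\big(Q_l(\wt gz)-Q_l(z)\big)\ge\lambda_{k+1}\big(\tfrac12V_{k+1}-Ck^{-8}\big)$.
\end{lemma}

\begin{proof}
For $l\ge k$, \eqref{eq:tilde} gives $|Q_l(\wt gz)-Q_l(gz)|\le14\rho^2$. By Lemma~\ref{lem-upper} and \eqref{eq:rho}, these levels contribute at least
\begin{equation}\label{eq:uppersum}
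\lambda_k\DD+\tfrac12\lambda_{k+1}V_{k+1}-C\lambda_k\rho-C\lambda_{k+1}\sqrt\rho .
\end{equation}

Now let $l<k$ and $Y_n=\wt\chi_n-\wt\chi_0$. Since $\E_\zeta Y_n=0$, we have $|\E_\zeta e^{\ii Y_n}-1|\le\frac12\E_\zeta Y_n^2$. Hence
$$|Q_l(\wt gz)-Q_l(z)|\le\frac12\sum_nT_l(n)\,\E Y_n^2 .$$
We have $Y_n=0$ unless $0$ and $n$ are in different blocks, which has probability at most $|n|/m$. So \eqref{eq:tilde} and Lemma~\ref{lem-mobius} give
$$\E Y_n^2\le2\,\E(\chi_n-\chi_0)^2+C\rho^4\frac{|n|}m\le\frac{4n^2\DD}{\rho L^2}+C\rho\frac{|n|}L .$$
By \eqref{eq:T}, the total loss at the levels $l<k$ is at most
$$\sum_{l<k}\Big(\frac{4w_lL_l}{\rho L^2}\DD+C\rho\frac{w_l}L\Big)\le\lambda_k\DD+C\lambda_k\rho .$$
Here we used $\sum_{l<k}w_lL_l\le2w_{k-1}L_{k-1}$ and the definition of $\rho$. Subtracting this from \eqref{eq:uppersum}, the terms $\lambda_k\DD$ cancel. We conclude by \eqref{eq:rho} and $\sqrt\rho\le Ck^{-8}$.
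\end{proof}

\subsubsection{Proof of Proposition~\ref{prop-scale}, Step 4: the comparison measure}
Let $\Pi$ be the permutation of $\Z$ that rotates each block cyclically, sending $i$ to the site of the same block congruent to $i+d_i$ modulo $m$. Define $x'$ by $x'_{\Pi(i)}=x_i$. Its law $\mu'$ is shift invariant.

\begin{lemma}\label{lem-compare}
We have $h_{\mu'}\ge h_\mu-m^{-1}\log(2q+1)$, and
$$\Big|E_{J+\Psi}(\mu)-E_{J+\Psi}(\mu')-\sum_{l\ge1}\lambda_l\big(Q_l(\wt gz)-Q_l(z)\big)\Big|\le C\,\frac{q^2+\log m}m .$$
\end{lemma}

\begin{proof}
The word $x_0\dots x_{N-1}$ is determined by $x'_{-m}\dots x'_{N+m}$, the offset, and at most $N/m+2$ of the values $d_i$. This proves the entropy bound.

By stationarity, every bounded measurable $F$ satisfies
\begin{equation}\label{eq:transport}
\E F(\s^{\Pi(0)}x')=\sum_j\E\big(\one_{\Pi(-j)=0}\,F(x')\big)=\int F\,d\mu' .
\end{equation}
Call a site \emph{regular} if it is not among the first $q$ or the last $q$ sites of its block. For regular $i$ we have $\Pi(i)=i+d_i$. If all sites of $[0,n]$ are regular, then $\s^{\Pi(0)}x'$ and $x$ agree on $[0,n]$. This fails with probability at most $\min(1,(n+2q)/m)$. By \eqref{eq:transport} and \eqref{eq:B}, the values of $E_{J'+\Psi}$ at $\mu$ and at $\mu'$ differ by at most $C(q+\log m)/m$.

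By \eqref{eq:transport} again, the remaining part of the energy of $\mu'$ is
\begin{equation}\label{eq:sum1}
\E\sum_jG\big(\Pi(j)-\Pi(0)\big)\,f\big((\Pi(j)-\Pi(0))\theta\big)\,x_0x_j .
\end{equation}
We compare it with
\begin{equation}\label{eq:sum2}
\E\sum_jG(j)\,f\big((j+d_j-d_0)\theta\big)\,x_0x_j=b\sum_nG(n)c(n)-\sum_l\lambda_lQ_l(\wt gz).
\end{equation}
In either sum, the terms where $0$ is not regular have total absolute contribution at most $Cq/m$. The summands are symmetric in the two sites, so by stationarity the same holds for the terms where $j$ is not regular. If both sites are regular, the arguments of $f$ agree. The arguments of $G$ then differ by at most $2q$, and they agree if the two sites are in the same block. So these terms contribute to the difference at most
$$2\sum_j\frac{|j|}m\max_{|e|\le2q}|G(j+e)-G(j)|\le\frac{Cq^2}m\sum_n(1+|n|)\,|G(n+1)-G(n)| .$$
The last sum is finite because $G$ is summable and monotone in $|n|$. Thus \eqref{eq:sum1} and \eqref{eq:sum2} differ by at most $Cq^2/m$, and the lemma follows from \eqref{eq:energy}.
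\end{proof}

By (G1) and $\beta\ge1$, we have $E_{J+\Psi}(\mu)-E_{J+\Psi}(\mu')\le m^{-1}\log(2q+1)$. For large $k$,
$$\frac{q^2+\log m}m\le\frac{2^{Ck}}{L_{k+1}}\le k^{-8}\lambda_{k+1},$$
because $w_k$ grows faster than any exponential. Lemmas~\ref{lem-gain} and~\ref{lem-compare} therefore give
$$V_{k+1}\le Ck^{-8}.$$

Let $S=S_{k+1}$, so that $T_{k+1}z=Sa$ and $M_k-M_{k+1}=\E\big((S|a|)_0-|(Sa)_0|\big)$. Since $S|a|\ge|Sa|$,
$$(M_k-M_{k+1})^2\le\E\big((S|a|)_0^2-|(Sa)_0|^2\big)=\sum_n(S*S)(n)\,\omega(n).$$
We have $\omega(0)=0$. For $n\ne0$, \eqref{eq:TT} and \eqref{eq:S} give $(S*S)(n)\le(3+|n|/L_{k+1})T_{k+1}(n)$. By the Cauchy--Schwarz inequality, \eqref{eq:T} and $\omega\le2$, the last sum is at most $CV_{k+1}^{1/2}\le Ck^{-4}$. This proves Proposition~\ref{prop-scale}. \qed

\subsection{End of the proof of Theorem~\ref{theo-gibbs}}
Let
$$Z(x)=\lim_{N\to\infty}\frac1N\sum_{i=0}^{N-1}x_i\,\e(-i\theta)$$
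if the limit exists, and $Z(x)=0$ otherwise. This function is tail measurable, and $Z\circ\s=\e(\theta)Z$. Define $\phi$ by $Z=|Z|\e(\phi)$, with $\phi=0$ where $Z=0$.

For every invariant $\mu$, the limit exists almost everywhere, by Birkhoff's theorem applied to $z$. The Fourier transform of $T_k$ is $(1+4L_k^2\sin^2\pi t)^{-1}$, which tends to $\one_{t=0}$. So the spectral theorem gives $M_k(\mu)\to M_\infty(\mu):=\int|Z|\,d\mu$. By equidistribution, $Z(x^t)=\e(t)\sin(\pi\theta)/\pi$. Hence $M_\infty(\mu_\K)=\sin(\pi\theta)/\pi$.

By (G1), it suffices to prove (1) for ergodic $\mu$, with this map $\phi$. Take any sequences $\beta_j\to\infty$ and $\|\Psi_j\|\to0$, and any ergodic Gibbs states $\mu_j$ of $\beta_j(J+\Psi_j)$. We must show that (1) holds for $\mu_j$ when $j$ is large.

By (G1), $E_J(\mu_j)\le E_J(\mu_\K)+\beta_j^{-1}\log2+4\|\Psi_j\|$. So $\mu_j\to\mu_\K$ by Theorem~\ref{theo-ground}. Each $M_k$ is continuous, and Proposition~\ref{prop-scale} gives $M_\infty(\mu_j)\ge M_k(\mu_j)-C/k$. Letting first $j$ and then $k$ tend to infinity, we get
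\begin{equation}\label{eq:Minfty}
\liminf_jM_\infty(\mu_j)\ge\frac{\sin\pi\theta}\pi .
\end{equation}
For large $j$, therefore, $|Z|$ is a positive constant $\mu_j$-almost everywhere. Then $\phi\circ\s=\phi+\theta$ almost everywhere, and so $\phi$ is uniformly distributed on $\T$. Birkhoff's theorem gives $\int x_0\,\e(-\phi)\,d\mu_j=M_\infty(\mu_j)$. The function $\cos2\pi t-\cos\pi\theta$ is non-negative on $W$ and non-positive elsewhere. Hence
\begin{multline*}
\int|\one_W(\phi)-x_0|\,|\cos2\pi\phi-\cos\pi\theta|\,d\mu_j\\
=\frac{\sin\pi\theta}\pi-M_\infty(\mu_j)-\big(\theta-c_{\mu_j}(0)\big)\cos\pi\theta .
\end{multline*}
This non-negative quantity tends to $0$ by \eqref{eq:Minfty}. Since $\phi$ is uniformly distributed, it follows that $\mu_j(x_0\ne\one_W(\phi))\to0$. By Birkhoff's theorem, this probability is almost surely the density of $\{i:x_i\ne x^{\phi(x)}_i\}$. This proves (1).

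The map $\phi$ is almost surely constant under each pure phase, and it is uniformly distributed under an invariant Gibbs state. By (G2), there are uncountably many pure phases. Finally, suppose that a pure phase $\nu$ is $\s^p$-invariant. Applying (1) to the average of its $p$ shifts gives $\phi\circ\s^p=\phi+p\theta$ $\nu$-almost everywhere. As $\phi$ is $\nu$-almost surely constant, $p\theta\in\Z$, which is impossible. \qed

\section{Proof of Theorem~\ref{theo-periodic}}\label{sec:periodic}
\subsection{Approximate symmetries of a pure phase are exact}
\subsubsection{Strategy}
We absorb $\beta$ into $\Phi$, and fix a decomposition of $\Phi$ into $(J_n)$ and $\Psi$ as in \eqref{eq:B}. For $a\in\CA$, let $v(a)$ be the corresponding basis vector of $\R^\CA$, and write $v(x)=(v(x_i))_{i\in\Z}$. We regard $J_n$ as a matrix, so that $J_n(a,a')=v(a)\cdot J_nv(a')$. Fix $\kappa>0$ such that its Hilbert--Schmidt norm is at most $\kappa/n^2$ for all $n$.

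A \emph{symmetry} is a map $g:\Sigma\to\Sigma$ of the form $(gx)_i=\iota(x_{i+p})$, where $p\ge0$ and $\iota$ is a permutation of $\CA$ that preserves every $J_n$ and $\Psi$. Symmetries permute the pure phases.

For a sequence of vectors $y$ and a finite interval $Y$, put
$$\|y\|_Y=\sup_{t\in\T}\Big|\sum_{i\in Y}y_i\,\e(it)\Big| .$$
We measure how far $g$ moves $x$ by the continuous functions
$$U^g_M(x)=\frac1M\|v(gx)-v(x)\|_{[0,M)}\le2,\qquad M\ge1 .$$
Thermal noise averages out in this norm. A \emph{mean} of a measure $\nu$ is an accumulation point of $\frac1{2N}\sum_{-N\le i<N}\s^i_*\nu$. Every mean of a Gibbs state is an invariant Gibbs state.

\begin{proposition}\label{prop-rigid}
There is $\eps_0>0$, depending only on $\kappa$, with the following property. Let $\nu$ be a pure phase and $g$ a symmetry. If $\int U^g_M\,d\mu<\eps_0$ for some $M$ and some mean $\mu$ of $\nu$, then $g_*\nu=\nu$.
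\end{proposition}

The idea goes back to Thouless \cite{Thouless}; see \cite{SS} for earlier rigorous entropy--energy arguments. Applying $g$ inside an interval of length $L$ should cost a small multiple of $\log L$ in energy, which is outweighed by the freedom in the choice of the endpoints. We turn this into a second moment estimate. In the proof, $O(1)$ stands for quantities bounded independently of $L$, of $x$ and of the intervals. They may depend on $\Phi$, $p$ and $M$.

\subsubsection{Proof of Proposition~\ref{prop-rigid}, Step 1: the interaction of two moves}
Let $L>4p$ be a large integer. Consider the $L^2$ intervals $I=[s,t)$ with $s\in(-2L,-L]$ and $t\in[L,2L)$. Let $F_I$ move each letter of $I$ by $p$ sites to the left, cyclically within $I$, and apply $\iota$ to it. Then $F_Ix$ agrees with $gx$ on $[s,t-p)$ and with $x$ outside $I$. For a second such interval $I'=[s',t')$, define
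$$\Gamma_{I,I'}(x)=\big[H(F_{I'}^{-1}x)-H(x)\big]-\big[H(F_{I'}^{-1}F_Ix)-H(F_Ix)\big].$$
Let $y=v(gx)+v(g^{-1}x)-2v(x)$. For any two sites $t,t'$ put
$$\Gamma(t,t')=\sum_{\substack{i<\min(t,t'),\ j\ge\max(t,t')\\ j-i\le L}}v(x_i)\cdot J_{j-i}\,y_j .$$

\begin{lemma}\label{lem-two}
We have $\Gamma_{I,I'}(x)=\Gamma(s,s')+\Gamma(t,t')+O(1)$.
\end{lemma}

\begin{proof}
The map $F_{I'}^{-1}$ cuts $\Z$ at no more than three places, translates the pieces, and applies $\iota^{-1}$ to some of them. The terms of $\Psi$ contained in one piece keep their values. The other terms have bounded sum by \eqref{eq:B}. So $\Psi$ contributes $O(1)$ to each bracket.

For the pair terms we follow the individual letters. Discard the letters that start within distance $2p$ of $s$, $t$, $s'$ or $t'$. Their number is bounded, so they contribute $O(1)$. In the four configurations $x$, $F_Ix$, $F_{I'}^{-1}x$ and $F_{I'}^{-1}F_Ix$, any other letter $x_i$ has become $\iota^{\alpha(i)}x_i$ and sits at $i-p\alpha(i)$. Here $\alpha$ is respectively $0$, $\one_I$, $-\one_{I'}$ and $\one_I-\one_{I'}$. Two such letters with $i<j$ keep their order, and their energy is
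$$J^{(d)}=J_{j-i-pd}(x_i,\iota^dx_j),\qquad d=\alpha(j)-\alpha(i).$$
With $e=\one_I(j)-\one_I(i)$ and $e'=\one_{I'}(j)-\one_{I'}(i)$, their contribution to $\Gamma_{I,I'}$ is
$$J^{(e)}+J^{(-e')}-J^{(e-e')}-J^{(0)} .$$
This vanishes if $ee'=0$. The pairs with $ee'\ne0$ and $j-i>L$ have one end in $I$, so they contribute $O(L\sum_{n>L}n^{-2})=O(1)$.

If $ee'\ne0$ and $j-i\le L$, then the pair straddles both $s$ and $s'$, or both $t$ and $t'$. So $e=e'$, and the contribution is $J^{(1)}+J^{(-1)}-2J^{(0)}$. Now
$$J^{(\pm1)}=J_{j'-i}\big(x_i,(g^{\pm1}x)_{j'}\big)\qquad\text{with }j'=j\mp p .$$
After this change of index we obtain the sums $\Gamma(s,s')$ and $\Gamma(t,t')$, up to two kinds of pairs. The first kind have an end within distance $3p$ of one of the four endpoints. The second kind have length $L+O(p)$, and there are $O(L)$ of them. Both kinds contribute $O(1)$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop-rigid}, Step 2: good endpoints}
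Put $\eta=1/(20\kappa)$ and $\eps_0=\eta/64$, and write $U=U^g_M$. Call a site $t$ \emph{good} for $x$ if
$$\sum_{t-r\le i<t+r}U(\s^ix)\le\eta r\qquad\text{for all }1\le r\le2L .$$

\begin{lemma}\label{lem-good}
If $t$ is good for $x$ and $|t-t'|<L$, then
$$|\Gamma(t,t')|\le\frac12\log\frac L{1+|t-t'|}+O(1).$$
\end{lemma}

\begin{proof}
Split the sum according to $N\le j-i<2N$, where $N\le L$ is a power of $2$. Since $j-i>|t-t'|$, at most $2+\log_2\frac L{1+|t-t'|}$ values of $N$ occur. For one such $N$, let $X=[t-2N,\min(t,t'))$ and $Y=[\max(t,t'),t+2N)$. The corresponding part of the sum equals
$$\int_\T\Big(\sum_{i\in X}v(x_i)\e(-i\vartheta)\Big)\cdot\Big(\sum_{\substack{N\le n<2N\\ n\le L}}J_n\,\e(-n\vartheta)\Big)\Big(\sum_{j\in Y}y_j\,\e(j\vartheta)\Big)\,d\vartheta .$$
By the Cauchy--Schwarz inequality and Parseval's identity, its modulus is at most
\begin{equation}\label{eq:fourier}
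\sqrt{2N}\cdot\kappa N^{-3/2}\cdot\|y\|_Y=\sqrt2\,\kappa\,\|y\|_Y/N .
\end{equation}

Let $y'=v(gx)-v(x)$. Then $y_j=y'_j-\iota^{-1}y'_{j-p}$, where $\iota$ acts on $\R^\CA$ by permuting the basis. So $\|y\|_Y\le2\|y'\|_Y+4p$. Averaging over $M$ consecutive translates of $Y$ gives
$$\|y'\|_Y\le\sum_{i\in Y}U(\s^ix)+4M\le2\eta N+4M .$$
Thus \eqref{eq:fourier} is at most $4\sqrt2\,\kappa\eta+O(1)/N$. Since $4\sqrt2\,\kappa\eta<\frac12\log2$, the lemma follows by summing over $N$.
\end{proof}

Let $\Omega_I$ be the set of $x$ for which both endpoints $s$ and $t$ of $I$ are good. We write $\avg$ for the average over our intervals.

\begin{lemma}\label{lem-many}
There are arbitrarily large $L$ such that $\avg_I\nu(\Omega_I)\ge\frac12$.
\end{lemma}

\begin{proof}
Changing $N$ by a bounded amount does not affect the accumulation points in the definition of a mean. So there are arbitrarily large $L$ with
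$$\int\sum_{-4L\le i<4L}U\circ\s^i\,d\nu<8L\eps_0 .$$
Every site of $(-2L,2L)$ that is not good lies in a subinterval of $[-4L,4L)$ on which the average of $U(\s^ix)$ exceeds $\eta/2$. These subintervals have a subfamily with the same union that covers no site more than twice. So the number of sites that are not good is at most $\frac4\eta\sum_{-4L\le i<4L}U(\s^ix)$. Its expectation is at most $32L\eps_0/\eta=L/2$. The lemma follows because $s$ and $t$ range over disjoint sets of $L$ sites.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop-rigid}, Step 3: the second moment}
Take $L$ as in Lemma~\ref{lem-many}, and define
$$\psi(x)=\avg_I\ \one_{\Omega_I}(F_I^{-1}x)\,e^{H(x)-H(F_I^{-1}x)} .$$
By \eqref{eq:DLR}, for every bounded measurable $f$,
\begin{equation}\label{eq:psi}
\int f\psi\,d\nu=\avg_I\int_{\Omega_I}f(F_Ix)\,d\nu .
\end{equation}
We apply this with $f=\psi$ and drop one indicator function. This gives
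\begin{align*}
\int\psi^2\,d\nu&\le\avg_{I,I'}\int_{\Omega_I}e^{H(F_Ix)-H(F_{I'}^{-1}F_Ix)}\,d\nu\\
&=\avg_{I,I'}\int_{\Omega_I}e^{\Gamma_{I,I'}(x)}\,e^{H(x)-H(F_{I'}^{-1}x)}\,d\nu .
\end{align*}
The last exponential has integral $1$ by \eqref{eq:DLR}. Lemmas~\ref{lem-two} and~\ref{lem-good} then give
$$\int\psi^2\,d\nu\le e^{O(1)}\avg_{I,I'}\Big(\frac L{1+|s-s'|}\Big)^{1/2}\Big(\frac L{1+|t-t'|}\Big)^{1/2}\le K,$$
where $K$ does not depend on $L$.

Suppose that $g_*\nu\ne\nu$. These two pure phases are mutually singular. So for every $\delta>0$ there is a set $A$, depending on finitely many coordinates, with $\nu(A)<\delta$ and $\nu(g^{-1}A)>1-\delta$. For large $L$, we have $F_Ix\in A$ if and only if $gx\in A$. By \eqref{eq:psi}, Lemma~\ref{lem-many} and the Cauchy--Schwarz inequality,
$$\frac12-\delta\le\int_A\psi\,d\nu\le\sqrt{K\delta}.$$
This is false for small $\delta$, which proves Proposition~\ref{prop-rigid}. \qed

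\subsection{Existence of approximate periods}
We use Bourgain's uniform Wiener--Wintner theorem \cite{Bourgain}; see also \cite[Chapter 2]{Assani}. It states that if $T$ is an ergodic transformation of a probability space and $f$ is bounded and orthogonal to all eigenfunctions of $T$, then
\begin{equation}\label{eq:WW}
\frac1M\sup_{t\in\T}\Big|\sum_{i=0}^{M-1}f\circ T^i\ \e(it)\Big|\longrightarrow0
\end{equation}
almost everywhere, and hence in $L^1$.

Let $\nu$ be a $\s^p$-invariant pure phase. Its \emph{profile} is the $p$-periodic sequence $m^\nu_i=\int v(x_i)\,d\nu$. By (G2), $\nu$ is mixing for $\s^p$. Applying \eqref{eq:WW} with $T=\s^p$ on each residue class, we get
\begin{equation}\label{eq:profile}
\frac1M\int\|v(x)-m^\nu\|_{[0,M)}\,d\nu\longrightarrow0 .
\end{equation}
In particular, $\int U^{\s^p}_M\,d\nu\to0$ as $M\to\infty$.

\begin{lemma}\label{lem-period}
For every invariant Gibbs state $\mu$, there are $p,M\ge1$ such that $\int U^{\s^p}_M\,d\mu<\eps_0$.
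\end{lemma}

\begin{proof}
Assume first that $\mu$ is ergodic. Let $f$ be the conditional expectation of $v(x_0)$ on the Kronecker factor. It is an $L^2$ limit of finite sums of eigenfunctions, so $\|f\circ\s^p-f\|_{L^2}<\eps_0$ for some $p\ge1$. By \eqref{eq:WW}, applied to the components of $v(x_0)-f$, we have $\int U^{\s^p}_M\,d\mu<\eps_0$ for large $M$.

By Birkhoff's theorem, almost every pure phase in the decomposition of $\mu$ has mean $\mu$. By Proposition~\ref{prop-rigid}, these phases are $\s^p$-invariant. Then \eqref{eq:profile} shows that
\begin{equation}\label{eq:factorial}
\lim_{M\to\infty}\int U^{\s^{n!}}_M\,d\mu=0\qquad\text{for all large }n .
\end{equation}

For a general $\mu$, \eqref{eq:factorial} holds for almost every ergodic component, by (G1). Fatou's lemma and dominated convergence show that $\limsup_M\int U^{\s^{n!}}_M\,d\mu$ tends to $0$ as $n\to\infty$.
\end{proof}

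\subsection{End of the proof of Theorem~\ref{theo-periodic}}
Let $\nu$ be any pure phase. Applying Lemma~\ref{lem-period} to a mean of $\nu$, and then Proposition~\ref{prop-rigid}, we see that $\nu$ is periodic.

Suppose that there are infinitely many distinct pure phases $\nu_j$, with means $\mu_j$. Passing to a subsequence, we may assume that $\mu_j$ converges to an invariant Gibbs state $\mu$. Take $p$ and $M$ for $\mu$ from Lemma~\ref{lem-period}. By continuity, $\int U^{\s^p}_M\,d\mu_j<\eps_0$ for large $j$. So all these $\nu_j$ are $\s^p$-invariant, with the same $p$, and their profiles lie in a compact set.

Let $\eps_0'$ be the constant of Proposition~\ref{prop-rigid} for the doubled interaction. Among the $\nu_j$ we can find two distinct $\s^p$-invariant phases $\nu$ and $\nu'$ with
$$\max_i|m^\nu_i-m^{\nu'}_i|<\eps_0'/2 .$$
By (G3), $\nu\otimes\nu'$ is a $\s^p$-invariant pure phase of the doubled interaction, with profile $m^\nu_i\otimes m^{\nu'}_i$. Let $\bar\mu$ be its mean, that is, the average of its $p$ shifts. The exchange $g$ of the two copies is a symmetry. Applying \eqref{eq:profile} to each of the $p$ shifts gives
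$$\limsup_{M\to\infty}\int U^g_M\,d\bar\mu\le\max_i\big|m^{\nu'}_i\otimes m^\nu_i-m^\nu_i\otimes m^{\nu'}_i\big|<\eps_0' .$$
By Proposition~\ref{prop-rigid}, $\nu\otimes\nu'=\nu'\otimes\nu$. Hence $\nu=\nu'$, a contradiction.

So there are finitely many pure phases. A common period of these phases is a period of every Gibbs state, by (G2). \qed

\end{document}
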